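# Critical non-local branching with exclusion and infinite variance, conditioned on survival

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a population on $\mathbb Z^d$ whose litter sizes have infinite variance and a regularly varying tail of index $-(1+\alpha)$. A litter of size $k$ is scattered over at least $Lk^\kappa$ sites, and each site holds at most one particle. This last rule destroys the branching property and turns the model into a dependent oriented percolation.

For every $d\ge1$, every $\kappa>1+\min\{\alpha,2/(d-2)_+\}$ and every large fixed $L$, we prove a Kolmogorov estimate and a Yaglom limit at the critical point. The limit is the law of Zolotarev and Slack. For pure power laws we also identify the spatial scaling limit, which is either super-Brownian motion with stable branching or a self-similar superprocess with non-local branching. Finally, we show that the threshold for $\kappa$ cannot be lowered.

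## 1. Introduction

Let $(Z_n)$ be a critical Galton–Watson process whose offspring law is attracted to a stable law of index $1+\alpha\in(1,2]$. Slack [20], following Zolotarev [22], showed that $a_n=\mathbb P(Z_n>0)$ is regularly varying with index $-1/\alpha$ and that
$$
\lim_{n\to\infty}\mathbb E\big[e^{-\lambda a_nZ_n}\mid Z_n>0\big]=1-\frac{\lambda}{(1+\lambda^\alpha)^{1/\alpha}}.\tag{1}
$$
Hering and Hoppe [12] extended these results to branching Markov processes, and Ren, Song and Sun [19] to a class of superprocesses. Cardona-Tobón, Kyprianou and Martín-Chávez [7] recently proved them for general non-local branching processes and superprocesses. All these extensions assume that distinct families evolve independently and that the mean semigroup has Perron–Frobenius behaviour.

For finite variance, independence is not needed. Van der Hofstad and Slade [15] proved that critical spread-out oriented percolation in more than $4+1$ dimensions rescales to super-Brownian motion. Its Kolmogorov estimate is due to van der Hofstad, den Hollander and Slade [13], and van der Hofstad and Holmes [14] gave a general argument for both the Kolmogorov and the Yaglom limit. See [8, 16] for heavy-tailed displacements and [3, 6] for recent progress on unoriented percolation. These works use the lace expansion or the convergence of all moments, and the branching mechanism in the limit is quadratic.

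The law (1) has infinite variance when $\alpha<1$, so the method of moments cannot identify it. Stable branching has been obtained from interacting models whose parameters change with the scale [9]. We know of no earlier proof of (1) with $\alpha<1$ for a fixed interacting model on $\mathbb Z^d$ at its critical point.

In this article we give such a proof, in every dimension, for non-local branching with exclusion. The Perron–Frobenius behaviour is now part of the conclusion. We also determine how widely large litters must disperse for the branching asymptotics to persist.

## 2. Non-local branching with exclusion

Let $N\ge1$ be an integer-valued random variable with mean $\mu<\infty$. For $k\ge1$, let $Q_k\subset\mathbb Z^d$ be a cube centred at the origin and let $D_k$ be the uniform distribution on $Q_k$. A *litter* is a vector $U=(U_1,\dots,U_N)$ whose entries, given $N$, are independent with law $D_N$. We write $x+U$ for the set $\{x+U_1,\dots,x+U_N\}$.

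Fix $p\ge0$. Independently at each $(x,n)\in\mathbb Z^d\times\mathbb Z$, place a Poisson($p$) number of independent litters. For $S\subset\mathbb Z^d$, put $\xi_0^S=S$ and
$$
\xi^S_{n+1}=\bigcup_{x\in\xi_n^S}\ \bigcup_{U\text{ a litter at }(x,n)}(x+U).
$$
Thus children that land on the same site merge. Note that $\xi_n^S=\bigcup_{x\in S}\xi_n^x$.

Initial sets are finite unless stated otherwise. We write $\mathbb P_S$ for the law of $\xi^S$ and omit the subscript when $S=\{0\}$. Let $\zeta=\inf\{n:\xi_n=\emptyset\}$, and let $\mathsf T\Psi(S)=\mathbb E_S[\Psi(\xi_1)]$ be the transition operator. As in [7], we define criticality through the mean:
$$
p_c=\sup\Big\{p:\sum_{n\ge0}\mathbb E|\xi_n|<\infty\Big\}.
$$

The role of a particle's type is played by the configuration around it. A function $F$ of subsets of $\mathbb Z^d$ is *local* if it depends only on their intersection with a fixed finite set. For such $F$, put
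$$
\langle F,S\rangle=\sum_{x\in S}F(S-x).
$$

## 3. Assumptions and main results

**(H1)** $\mathbb P(N>k)$ is regularly varying with index $-(1+\alpha)$, where $\alpha\in(0,1]$, and $\mathbb E[N^2]=\infty$.

**(H2)** $|Q_k|\ge Lk^\kappa$ for all $k$, where $L>1$ and $\kappa\ge1$.

The next assumption is used only in Theorems 4 and 5.

**(H3)** $\alpha<1$, and both $k^{1+\alpha}\mathbb P(N>k)$ and $k^{-\kappa}|Q_k|$ have finite positive limits.

With the convention $2/0=\infty$, set
$$
\kappa_c=1+\min\Big\{\alpha,\frac2{(d-2)_+}\Big\},\qquad z=\min\Big\{2,\frac{\alpha d}{\kappa}\Big\}.
$$
Then $\kappa-\kappa_c$ has the same sign as $\kappa(1-z/d)-1$. By "$L$ large" we mean that $L$ exceeds a constant depending only on $d$, $\kappa$, the law of $N$ and, in Theorem 1, $\varepsilon$. The value of $L$ stays fixed as $n\to\infty$.

**Theorem 1 (Perron–Frobenius behaviour).** *Assume (H1), (H2) and $\kappa>\kappa_c$. Let $\varepsilon>0$ and let $L$ be large. Then $p_c<\infty$, and at $p=p_c$,*
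$$
1\le\mathbb E|\xi_n|\le1+\varepsilon\qquad\text{for all }n.\tag{2}
$$
*Moreover, there are $\delta>0$, a function $\varphi$ on finite sets with $\mathsf T\varphi=\varphi$ and $\varphi(S)\ge1$ for $S\ne\emptyset$, and a probability measure $\tilde\varphi$ on subsets of $\mathbb Z^d$, such that for all finite $S$ and local $F$,*
$$
\mathbb E_S\langle F,\xi_n\rangle=\varphi(S)\,\tilde\varphi(F)+O(n^{-\delta}).
$$

Put $\varphi_0=\varphi(\{0\})$ and $\mathfrak e(y)=e^{-y}-1+y$. The effective branching mechanism is
$$
\psi(\theta)=p_c\,\mathbb E[\mathfrak e(\theta\varphi_0N)].
$$
By (H1) and [2, Theorem 8.1.6], $\psi$ is regularly varying at $0$ with index $1+\alpha$. For large $n$, define $a_n>0$ by $\alpha n\psi(a_n)=a_n$. Then $a_n$ is regularly varying with index $-1/\alpha$.

**Theorem 2 (Kolmogorov estimate).** *Assume (H1), (H2) and $\kappa>\kappa_c$. Let $L$ be large and $p=p_c$. For every finite $S$,*
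$$
\lim_{n\to\infty}\frac{\mathbb P_S(\zeta>n)}{a_n}=\varphi(S).
$$

**Theorem 3 (Yaglom limit).** *Under the assumptions of Theorem 2, for every finite $S\neq\emptyset$ and every local $F\ge0$,*
$$
\lim_{n\to\infty}\mathbb E_S\big[e^{-a_n\langle F,\xi_n\rangle}\mid\zeta>n\big]=1-\frac{\tilde\varphi(F)}{(1+\tilde\varphi(F)^\alpha)^{1/\alpha}}.
$$

To describe the spatial limit, assume (H3) and $2\kappa\ne\alpha d$. Define
$$
X_s^n=a_n\sum_{x\in\xi_{\lfloor ns\rfloor}}\delta_{x/n^{1/z}},\qquad\Pi(dw)=\frac{1+\alpha}{\Gamma(1-\alpha)}\,w^{-2-\alpha}\,dw\quad(w>0).
$$
If $a_n\varphi_0k\to w$, then $n^{-1/z}|Q_k|^{1/d}\to\varrho w^{\kappa/d}$ for a constant $\varrho$, which is zero if $z=2$ and positive if $z<2$. Let $\mathsf A_wf(x)$ be the average of $f$ over the cube in $\mathbb R^d$ with centre $x$ and side $\varrho w^{\kappa/d}$, and put
$$
\mathsf J[f]=\int_0^\infty\mathfrak e(w\,\mathsf A_wf)\,\Pi(dw).
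$$

- If $z=2$, then $\mathsf J[f]=f^{1+\alpha}/\alpha$. In this case let $(\mathsf P_s)$ be the semigroup of a Brownian motion with variance $\sigma^2$ per coordinate.
- If $z<2$, let $(\mathsf P_s)$ be the semigroup of the $z$-stable process with generator $\int w(\mathsf A_wf-f)\,\Pi(dw)$.

For bounded Lipschitz $f\ge0$, let $\mathsf V_s[f]$ be the bounded non-negative solution of
$$
\mathsf V_s[f]=\mathsf P_sf-\int_0^s\mathsf P_u\mathsf J[\mathsf V_{s-u}[f]]\,du.\tag{3}
$$
The map $\mathsf J$ commutes with translations and is Lipschitz on bounded sets of non-negative functions. By Grönwall's lemma the solution is unique, and it is Lipschitz in space, locally uniformly in $s$. Existence is classical for $z=2$. For $z<2$, restricting $\Pi$ to $(\epsilon,\infty)$ gives the equation of a non-local superprocess as in [7], and Grönwall's lemma lets us send $\epsilon\downarrow0$.

**Theorem 4 (Superprocess limit).** *In addition to the assumptions of Theorem 2, assume (H3) and $2\kappa\ne\alpha d$. Then, with a suitable $\sigma\in(0,\infty)$ when $z=2$,*
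$$
\lim_{n\to\infty}\frac{\mathbb E\big[1-\exp\big(-\sum_{i=1}^kX^n_{s_i}(f_i)\big)\big]}{\mathbb P(\zeta>n)}=\mathsf V_{s_1}\Big[f_1+\mathsf V_{s_2-s_1}\big[f_2+\dots+\mathsf V_{s_k-s_{k-1}}[f_k]\big]\Big](0)
$$
*for all $0<s_1<\dots<s_k$ and all bounded Lipschitz $f_i\ge0$.*

This is convergence of finite-dimensional distributions to the canonical measure of the superprocess with cumulant semigroup $\mathsf V$.

**Theorem 5 (Sharpness of the threshold).** *Assume (H1)–(H3) and $\kappa<\kappa_c$. There are $\varepsilon>0$ and $\alpha'>\alpha$, depending only on $d,\alpha,\kappa$, such that for any $L$ and any $p$ at which (2) holds,*
$$
\liminf_{n\to\infty}n^{1/\alpha'}\,\mathbb P(\zeta>n)>0.
$$
*In particular, the conclusions of Theorems 1 and 2 cannot both hold.*

## 4. Discussion of results and examples

Heuristically, a litter of size $k$ and radius $R=k^{\kappa/d}$ takes $R^z$ generations to disperse. In that time the line of descent of one member meets about $kR^{z-d}$ relatives. This number tends to zero exactly when $\kappa>\kappa_c$.

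**Power-law litters.** If $\mathbb P(N>k)\sim c_0k^{-1-\alpha}$ with $\alpha<1$, Theorem 2 reads
$$
\mathbb P(\zeta>n)\sim\big(p_c\,\varphi_0\,c_0\,\Gamma(1-\alpha)\,n\big)^{-1/\alpha}.
$$
The interaction enters only through $p_c$ and $\varphi_0=\lim_n\mathbb E|\xi_n|$.

**High dimensions.** The interval $\kappa_c<\kappa<\alpha d/2$ is non-empty exactly when $d>2+2/\alpha$. In this interval the limit is super-Brownian motion with $(1+\alpha)$-stable branching. At $\alpha=1$ the condition becomes the familiar $d>4$.

**Low dimensions.** If $d\le2+2/\alpha$, which includes all $d\le4$, the condition is $\kappa>1+\alpha$. Large litters then remain spatially extended in the limit. Non-local branching with infinite variance, as studied in [7], thus arises as the scaling limit of a percolation model, although with infinite activity.

**Crowded litters.** Suppose that (H3) holds, $\kappa<\kappa_c$ and $\kappa(1-4/d)>1-\alpha$. An example is $\kappa=1$ with $d>4/\alpha$. By Remark 1 below, (2) still holds at $p_c$ for large $L$. Theorem 5 then shows that exclusion changes the survival exponent, however large $d$ is.

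We do not treat small $L$, the case $\kappa=\kappa_c$, or tightness on path space. Nor do we prove that the process survives for every $p>p_c$.

Several ideas are borrowed. The bootstrap in Section 6 replaces the lace expansion by an approximate reversal of submultiplicativity, in the spirit of [11, 10]. Differentiating in the intensity of large litters follows the pattern of [1, 16]. Harmonic set functions such as $\varphi$ appear in Swart's work on eigenmeasures [21]. The passage from the law of the population size to the survival probability adapts [17, 14]. The step that replaces the branching property is the contraction estimate in Lemma 5.

## 5. Preliminaries

### 5.1 Two-point function and overlaps

Put $\tau_n(x)=\mathbb P(x\in\xi_n)$, $t_n=\|\tau_n\|_1$, $M=\sup_nt_n$ and $\rho_n=\mathbb P(\zeta>n)$. For a function $f$ on $\mathbb Z^d$, let $\Phi_f(S)=\sum_{x\in S}f(x)$. Define
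$$
m=p\,\mathbb E[ND_N],\qquad m_2=m*m+p\,\mathbb E[N(N-1)D_N*D_N].
$$
Here $m$ is the mean measure of the displacements of one particle's children, and $m_2$ is that of the differences between two of its children. These kernels and $\tau_n$ have the symmetries of the lattice.

A union bound gives
$$
\tau_1\le m,\qquad\tau_{n+l}\le\tau_n*\tau_l.\tag{4}
$$
Counting lines of descent gives $|t_n(p)-t_n(p')|\le\mu^n|p^n-p'^n|$. By (4), if $t_n<1$ for one $n$ then $t_n$ decays exponentially. Hence, if $p_c<\infty$, then $t_n(p_c)\ge1$ for all $n$.

We use the following decoupling. Fix $S$ and $x\notin S$, and resample the litters at all points $(y,j)$ with $y\in\xi_j^S$. Whether $\xi^S$ follows a given trajectory depends only on the litters on that trajectory. So the resampled field has the original law and is independent of $\xi^S$. Let $\hat\xi$ be the process started from $x$ in this field. Then
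$$
\xi_j^\circ:=\xi_j^x\setminus\xi_j^S\tag{5}
$$
is the subset of $\hat\xi_j$ reached by lines of descent that avoid $\xi^S$.

When $M\le2$, define
$$
b=2\sum_{j\ge0}\tau_j*\tau_j,\qquad c=m_2*b.
$$
Let $c_n^S(y)$ be the expected number of ordered pairs of distinct points of $\xi_n^S$ with difference $y$.

**Lemma 1.** *If $M\le2$, then $\mathbb E|\xi_n^x\cap\xi_n^y|\le b(x-y)$ and*
$$
c_n^S(y)\le|S|\,c(y)+\sum_{v\ne v'\in S}(\tau_n*\tau_n)(y-v'+v).
$$
*Only the terms $j\le n$ of $b$ are needed.*

*Proof.* The first bound is clear for $x=y$. Otherwise apply (5) with $S=\{y\}$. A line of descent from $x$ to $\xi_n^x\cap\xi_n^y$ first meets $\xi^y$ at a point of some $\hat\xi_j\cap\xi_j^y$. The expected number of such points at time $j$ is $(\tau_j*\tau_j)(x-y)$, and each has $t_{n-j}\le2$ expected descendants at time $n$.

For the second bound, (5) gives, for $v\ne v'$,
$$
\mathbb P\big(x\in\xi_j^v\setminus\xi_j^{v'},\ x'\in\xi_j^{v'}\big)\le\tau_j(x-v)\,\tau_j(x'-v').
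$$
If distinct $x,x'\in\xi_n^S$ have no common ancestor, this event occurs with $j=n$ for some $v\ne v'$ in $S$. Otherwise take a common ancestor in the latest possible generation $n-1-j$. The event, shifted in time, then occurs for two of its children $v\neq v'$. Sum over these possibilities, using $\mathbb E|\xi^S_{n-1-j}|\le2|S|$. ∎

For a litter $U$ and a finite set $R$, define the overlap
$$
\mathcal O(x,U,R)=\sum_{i\ne i'}b(U_i-U_{i'})+\sum_i\sum_{y\in R}b(y-x-U_i).
$$
If $H=\mathsf T^n\Phi_f$ with $|f|\le1$, then
$$
\Big|H(R\cup(x+U))-H(R)-\sum_iH(\{x+U_i\})\Big|\le\mathcal O(x,U,R).\tag{6}
$$
Indeed, suppose that a site lies in $\xi_n^{x+U_i}$ for $\nu$ values of $i$. The sum overcounts it $\nu$ times if it lies in $\xi_n^R$, and $(\nu-1)_+\le\nu(\nu-1)$ times otherwise. Now apply Lemma 1.

Let $\eta_k$, which depends on $S$, be the least number such that, for an independent litter $U$ of size $k$,
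$$
\mathbb E_S\sum_{x\in\xi_n}\mathcal O(x,U,\xi_{n+1})\le k\eta_k\qquad\text{for all }n.\tag{7}
$$

### 5.2 Norm estimates

Assume $\kappa>\kappa_c$. We fix $\gamma$ and conjugate exponents $q,r\in(1,\infty)$ such that
$$
r<\gamma<\frac dz=\max\Big\{\frac d2,\frac\kappa\alpha\Big\},\qquad q<\kappa,\qquad\frac\kappa q-\frac\kappa\gamma>1-\alpha.\tag{8}
$$
This is possible because, as $r$ and $\gamma$ approach $d/z$, we have $\kappa/q\to\kappa(1-z/d)>1$ and $\kappa/\gamma\to\kappa z/d\le\alpha$. The last condition implies $q<\gamma$. We also fix
$$
0<\delta<\min\{1,\ \gamma/r-1,\ \kappa/q-1,\ \kappa/r-\kappa/\gamma\}.
$$

Infinite variance means that $m_2\notin\ell^1$. The next lemma shows that pair correlations are nevertheless small in $\ell^r$.

**Lemma 2.** *Suppose that $p\mu\le2$, $M\le2$ and*
$$
\|\tau_j\|_\infty\le BL^{-1}j^{-\gamma},\qquad j\ge1.\tag{9}
$$
*Then, with $C$ depending on $B$ but not on $L$ or $p$,*
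$$
\|b*\tau_n\|_q\le C(n+1)^{-\delta}\quad(n\ge0),\qquad\|c\|_r\le CL^{-1/q},\qquad\sum_{j\ge1}(j+1)^\delta\|\tau_j\|_q\le CL^{-1/r}.
$$
*Moreover, $\|c_n^S\|_r\le C|S|^2$ and $\eta_k\le C|S|^2k^{-\delta}$. For $S=\{0\}$ we also have $\eta_k\le CL^{-1/q}$.*

*Proof.* We use $\|g\|_q\le\|g\|_1^{1/q}\|g\|_\infty^{1/r}$, and the same inequality with $q$ and $r$ exchanged. This gives $\|\tau_j\|_q\le CL^{-1/r}j^{-\gamma/r}$, from which the first and third bounds follow.

Next, $\|D_k*\tau_j*\tau_j\|_\infty\le CL^{-1}\min\{k^{-\kappa},j^{-\gamma}\}$. Splitting the sum over $j$ at $k^{\kappa/\gamma}$ yields
$$
\|D_k*b\|_q\le Ck^{\kappa/\gamma-\kappa/r},\qquad\|D_k*b\|_r\le CL^{-1/q}k^{\kappa/\gamma-\kappa/q}.
$$
Hence $\|c\|_r\le CL^{-1/q}\mathbb E[N^{2+\kappa/\gamma-\kappa/q}]$, and this moment is finite by (8). Lemma 1 gives the bound on $c_n^S$, and also $c_n^{\{0\}}\le c$.

The expected number of pairs in $\xi_n^S\times\xi_{n+1}^S$ with a given difference is at most $c_n^S*m+2|S|m$. By Hölder's inequality,
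$$
\eta_k\le2|S|\,k\|D_k\|_r\|b\|_q+\Big(2\sup_n\|c_n^S\|_r+2|S|\,\|m\|_r\Big)\|D_k*b\|_q.
$$
Finally, $k\|D_k\|_r\le L^{-1/q}k^{1-\kappa/q}$ and $\|m\|_r\le2L^{-1/q}$. ∎

If (9) is known only for $j<n$, the same proof applies with the sum defining $b$ restricted to $j<n$. This suffices for every statement that involves fewer than $n$ generations.

### 5.3 Adding large litters

Fix $K$ and call a litter *large* if $N>K$. Put $m^>=p\,\mathbb E[ND_N;N>K]$ and $\lambda_K=\|m^>\|_1$. Retain each large litter with probability $u\in[0,1]$, and write $\tau_n^u$ and $t_n^u$ for the resulting quantities. Then, with $\eta_k$ taken for $S=\{0\}$,
$$
\Big\|\partial_u\tau_l^u-\sum_{j<l}\tau_j^u*m^>*\tau_{l-1-j}^u\Big\|_1\le l\,\lambda_K\sup_{k>K}\eta_k.\tag{10}
$$
To see this, apply Russo's formula for Poisson processes [18, Chapter 19] in each generation. All terms are dominated by the expected number of lines of descent. The formula gives
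$$
\partial_u\tau_l^u(y)=p\sum_{j<l}\mathbb E\Big[\mathbf 1_{\{N>K\}}\sum_{x\in\xi_j}\big(H_j(\xi_{j+1}\cup(x+U))-H_j(\xi_{j+1})\big)\Big],
$$
where $H_j(R)=\mathbb P(y\in\xi^R_{l-1-j})$ and all processes are thinned. Thinning only decreases the quantities bounded in Lemma 1 and (7). So (6) and (7) give (10).

### 5.4 One generation

Suppose that $|H(R\cup\{x\})-H(R)|\le A$ for all $R$ and $x$. Give the litters of $S$ independent uniform marks in $[0,1]$, and let $\mathcal G_u$ be generated by the litters with mark at most $u$. Then $Y_u=\mathbb E_S[H(\xi_1)\mid\mathcal G_u]$ is a compensated jump process with jump rate $p|S|$. When a litter $U$ of $x$ is revealed at time $u$, it jumps by
$$
\Delta_{u,x}=\mathbb E_S\big[H(\xi_1\cup(x+U))-H(\xi_1)\mid\mathcal G_u,U\big],\qquad|\Delta_{u,x}|\le AN.
$$
For $G\in C^1$ with bounded derivative, Dynkin's formula gives
$$
\mathbb E_S[G(H(\xi_1))]-G(\mathsf TH(S))=p\sum_{x\in S}\int_0^1\mathbb E\big[G(Y_u+\Delta_{u,x})-G(Y_u)-G'(Y_u)\Delta_{u,x}\big]du,\tag{11}
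$$
where $U$ is independent of $\mathcal G_u$. By monotone approximation, (11) extends to convex $G\in C^1$. Taking $G(y)=|y-y_0|^{1+\alpha'}$ with $\alpha'\in(0,1]$ gives
$$
\mathbb E_S|H(\xi_1)-y_0|^{1+\alpha'}\le|\mathsf TH(S)-y_0|^{1+\alpha'}+2p|S|\sup_{u,x}\mathbb E|\Delta_{u,x}|^{1+\alpha'}.\tag{12}
$$
In particular, with $\alpha'=\alpha/2$ and $y_0=\mathsf TH(S)$,
$$
\mathbb E_S|Y_u-\mathsf TH(S)|\le CA\,|S|^{2/(2+\alpha)},\qquad u\in[0,1].\tag{13}
$$

## 6. Proof of Theorem 1

We first show that a bound on the mass of $\tau_n$ forces $\tau_n$ to spread out.

**Lemma 3.** *There are $\varepsilon_0\in(0,1/2)$ and $B<\infty$ such that (9) holds whenever $L$ is large, $p\mu\le2$ and $M\le1+2\varepsilon_0$.*

*Proof.* By (4), $\|\tau_n\|_\infty\le4/L$ for all $n\ge1$. By (8), either $\gamma<d/2$ or $\gamma<\kappa/\alpha$.

*Case 1: $\gamma<d/2$.* This case uses no other property of $\gamma$. Bobkov and Chistyakov [4, Theorem 1] proved that every probability density $g$ on $\mathbb R^d$ satisfies
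$$
\|g^{*j}\|_\infty\le(e/j)^{d/2}\|g\|_\infty.
$$
Choose $j$ with $2^{d+2}(e/j)^{d/2}\le(j+1)^{-\gamma}$, and then $\varepsilon_0$ with $(1+2\varepsilon_0)^j\le2$.

For a function $f$ on $\mathbb Z^d$, let $\bar f$ be its extension that is constant on the unit cubes centred at lattice points. Let $\omega$ be the $j$-fold convolution of the uniform density on $[-\frac12,\frac12]^d$. For large $L$, every $Q_k$ has radius at least $j/2$. Considering the orthant that points towards the origin then gives $m\le2^d\,\bar m*\omega$ on $\mathbb Z^d$. It follows that $m*\tau_n^{*j}\le2^d\,\bar m*\bar\tau_n^{*j}$ on $\mathbb Z^d$. For $n\geq1$ and $n'\ge(j+1)n$, (4) now gives
$$
\|\tau_{n'}\|_\infty\le M\|m*\tau_n^{*j}\|_\infty\le2^{d+1}M^j(e/j)^{d/2}\|\tau_n\|_\infty\le(j+1)^{-\gamma}\|\tau_n\|_\infty.
$$
Iterating proves (9) with $B=4(j+1)^\gamma$.

*Case 2: $\gamma<\kappa/\alpha$.* If $p\mu\le1/2$, then $\|\tau_n\|_\infty\le2^{-n}/L$, which suffices. Assume $p\mu>1/2$. We use induction on $n$, with $B=\max\{130,4n_0^\gamma\}$, where $n_0$ is chosen below independently of $B$, $L$ and $p$. The bound holds for $n\le n_0$.

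Let $n>n_0$ and assume (9) for $j<n$. For large $L$, Lemma 2 gives $\eta_k\le1/8$ for times below $n$. Put $K=n^{\gamma/\kappa}$. Since $\alpha\gamma/\kappa<1$, (H1) shows that $n\lambda_K$ grows at least like a positive power of $n$. So $l=\lfloor16/\lambda_K\rfloor+1$ is less than $n$ if $n_0$ is large.

If $t_j^0\ge1/2$ for all $j<l$, then (10) gives $t_l\ge l\lambda_K(\frac14-\frac18)>2$, which is impossible. Hence $t_{j_0}^0<1/2$ for some $1\le j_0\le16/\lambda_K$. By submultiplicativity, $t_j^0\le2^{1-\lfloor j/j_0\rfloor}$. Thus $\sum_jt_j^0\le64/\lambda_K$, and $t_{n-1}^0\le n^{-\gamma}$ if $n_0$ is large.

Decomposing a line of descent at its first large litter gives
$$
\tau_n\le\tau_n^0+\sum_{j<n}\tau_j^0*m^>*\tau_{n-1-j}.
$$
Since $\|m\|_\infty\le2/L$ and $\|m^>\|_\infty\le\lambda_KL^{-1}n^{-\gamma}$, we obtain $\|\tau_n\|_\infty\le130L^{-1}n^{-\gamma}$. ∎

**Lemma 4.** *Let $\varepsilon\in(0,\varepsilon_0]$ and let $L$ be large. Then $p_c\mu<2$, and at $p=p_c$ we have (2) and $\rho_n\to0$.*

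*Proof.* Suppose that $p\mu\le2$ and $M\le1+2\varepsilon$. By Lemmas 2 and 3, $\|c\|_r\|b\|_q\le\varepsilon$ for large $L$. Inclusion–exclusion and Lemma 1 give
$$
t_{2n}\ge t_n^2-\sum_yc(y)b(y)\ge t_n^2-\varepsilon.
$$
Therefore $M^2\le M+\varepsilon$, and so $M\le1+\varepsilon$.

Each $t_n$ is continuous and increasing in $p$, and $t_n\to0$ for $p<p_c$. Hence $M$ is continuous on $[0,p_c)$. It equals $1$ at $p=0$, and it avoids $(1+\varepsilon,1+2\varepsilon]$ while $p\mu\le2$. Thus $t_n\le1+\varepsilon$ for all $n$ and all $p\le\min\{p_c,2/\mu\}$. At $p=2/\mu$ we have $t_1\ge2-m_2(0)\ge2-6/L>1+\varepsilon$. So $p_c<2/\mu$, and (2) follows.

From a state $R$, the process dies in one step with probability $e^{-p|R|}$. Hence $|\xi_n|\to\infty$ almost surely on survival. Fatou's lemma and (2) give $\rho_n\to0$. ∎

**Remark 1.** When $\gamma<d/2$, this proof does not use the condition $q<\kappa$. The other conditions in (8) can be met with $\gamma<d/2$ whenever $\kappa(1-4/d)>1-\alpha$. So Lemma 4 also holds under that assumption, for any $\kappa\ge1$.

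Until the end of Section 9 we take $p=p_c$, and $L$ so large that
$$
\|c\|_r\le1,\qquad\sum_{j\ge1}(j+1)^\delta\|\tau_j\|_q\le\tfrac16.\tag{14}
$$
Constants may now depend on the model.

Consider functions $\Psi$ on finite sets with $\Psi(\emptyset)=0$. Put $|\Psi|_1=\sup_x|\Psi(\{x\})|$. Let $[\Psi]$ be the infimum of $\|\beta\|_q$ over kernels $\beta\ge0$ such that
$$
|\Psi(S\cup\{x\})-\Psi(S)-\Psi(\{x\})|\le\sum_{y\in S}\beta(y-x)\qquad\text{whenever }x\notin S.
$$
Thus $[\Psi]$ measures how far $\Psi$ is from being additive. Adding the points of $\xi_n$ one at a time gives
$$
\mathbb E_S\Big|\Psi(\xi_n)-\sum_{x\in\xi_n}\Psi(\{x\})\Big|\le\|c_n^S\|_r\,[\Psi].\tag{15}
$$

Call $\Psi$ *$A$-regular* if adding one point changes it by at most $A$ and, for disjoint $S,S'$,
$$
|\Psi(S\cup S')-\Psi(S)-\Psi(S')|\le A\sum_{x\in S,\,y\in S'}b(x-y).
$$
By Lemma 1, $\mathsf T^n\Phi_f$ is $2\|f\|_\infty$-regular. Since $b>0$ everywhere, $\langle F,\cdot\rangle$ is regular for every local $F$.

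The next lemma says that if $\mathsf T^j\Psi$ is small on singletons, then $\Psi$ is small on the population.

**Lemma 5.** *Let $\Psi$ be $A$-regular and let $h\ge1$. Suppose that*
$$
|\mathsf T^j\Psi|_1\le A(j+1)^{-\delta}+[\mathsf T^j\Psi],\qquad0\le j\le h.\tag{16}
$$
*Then, for $n\ge h$,*
$$
|\mathsf T^n\Psi(S)|\le CAh^{-\delta},\qquad\mathbb E_S|\Psi(\xi_n)|\le CA\big(h^{-\delta}+h\rho_{n-h}^{\alpha/3}\big),
$$
*where $C$ depends on $S$ only through $|S|$.*

*Proof.* Write $\Psi_n=\mathsf T^n\Psi$. Fix $S$ and $x\notin S$, and use the decoupling (5). Then $\Psi_n(S\cup\{x\})-\Psi_n(S)-\Psi_n(\{x\})$ equals
$$
\mathbb E\big[\Psi(\xi_n^S\cup\xi_n^\circ)-\Psi(\xi_n^S)-\Psi(\xi_n^\circ)\big]+\big(\mathbb E[\Psi(\xi_n^\circ)]-\Psi_n(\{x\})\big).
$$
Since $\xi_n^\circ\subset\hat\xi_n$ and $\hat\xi$ is independent of $\xi^S$, the first term is at most $A\sum_{y\in S}(b*\tau_n*\tau_n)(y-x)$ in absolute value.

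For the second term, let $\xi_j^+\subset\hat\xi_j$ be the set of children of $\xi_{j-1}^\circ$, so that $\xi_j^\circ=\xi_j^+\setminus\xi_j^S$. We have $\mathbb E[\Psi_{n-j}(\xi_j^+)]=\mathbb E[\Psi_{n-j+1}(\xi_{j-1}^\circ)]$. Hence the second term telescopes to
$$
\sum_{j=1}^n\mathbb E\big[\Psi_{n-j}(\xi_j^\circ)-\Psi_{n-j}(\xi_j^+)\big].
$$
Let $\beta$ be an admissible kernel for $\Psi_{n-j}$, and remove the points of $\xi_j^+\cap\xi_j^S$ one at a time. By independence, the $j$th summand is at most $\sum_{y\in S}(\tau_j*g_j)(y-x)$ in absolute value, where
$$
g_j(v)=\mathbb E\Big[\mathbf 1_{\{v\in\xi_j\}}\Big(|\Psi_{n-j}|_1+\sum_{v'\in\xi_j\setminus\{v\}}\beta(v'-v)\Big)\Big].
$$
Here $\|g_j\|_1\le2|\Psi_{n-j}|_1+\|c\|_r\|\beta\|_q$. Young's inequality, Lemma 2 and (14) now give
$$
[\Psi_n]\le CA(n+1)^{-\delta}+\sum_{j=1}^n\|\tau_j\|_q\big(2|\Psi_{n-j}|_1+[\Psi_{n-j}]\big).
$$
Since $|\Psi_j|_1\le2A$, every $[\Psi_n]$ is finite. Put $W=\max_{n\le h}(n+1)^\delta[\Psi_n]$. Using (16), (14) and $n+1\le(j+1)(n-j+1)$, we get $W\le CA+W/2$. Hence $|\Psi_h|_1+[\Psi_h]\le CAh^{-\delta}$, and (15) gives
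$$
\mathbb E_S|\Psi_h(\xi_{n-h})|\le CAh^{-\delta}.
$$
This proves the first claim.

Adding a point changes each $\Psi_i$ by at most $2A$. So (13) and Hölder's inequality give, for $i<h$,
$$
\mathbb E_S|\Psi_i(\xi_{n-i})-\Psi_{i+1}(\xi_{n-i-1})|\le CA\,\mathbb E_S|\xi_{n-i-1}|^{2/(2+\alpha)}\le CA\rho_{n-h}^{\alpha/3}.
$$
Summing over $i$ proves the second claim. ∎

*Proof of Theorem 1.* Lemma 4 gives (2). Let $\varphi$ be a pointwise subsequential limit of the Cesàro means of $S\mapsto\mathbb E_S|\xi_n|$. These functions are bounded by $2|S|$, so $\mathsf T\varphi=\varphi$ by dominated convergence. The limit is translation invariant, increasing, subadditive and $2$-regular. It satisfies (6), and $\varphi_0\ge1$.

For local $F$, put
$$
\tilde\varphi(F)=\varphi_0^{-1}\liminf_n\mathbb E\langle F,\xi_n\rangle,\qquad\Psi=\langle F,\cdot\rangle-\tilde\varphi(F)\varphi.
$$
The numbers $y_n=\mathsf T^n\Psi(\{0\})$ tend to zero along a subsequence. By translation invariance, (14) and (15),
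$$
|y_{j+k}-t_ky_j|\le[\mathsf T^j\Psi].
$$
Let $j+k\to\infty$ along that subsequence. Since $t_k\ge1$, we get $|y_j|\le[\mathsf T^j\Psi]$. So (16) holds for every $h$, and Lemma 5 gives $\mathsf T^n\Psi(S)=O(n^{-\delta})$.

In particular the lower limit is a limit, so $\tilde\varphi$ is linear and positive. By the definition of $\varphi$ we have $\tilde\varphi(1)=1$. Kolmogorov's extension theorem makes $\tilde\varphi$ a probability measure. ∎

The second claim of Lemma 5, with $n\to\infty$ and then $h\to\infty$, also gives
$$
\mathbb E_S\big|\langle F,\xi_n\rangle-\tilde\varphi(F)\varphi(\xi_n)\big|\to0.\tag{17}
$$

## 7. Proof of Theorem 2

For $y\ge0$ we have $\mathfrak e(y)\ge\frac13y(1\wedge y)$ and $0\le\mathfrak e'(y)\le1\wedge y$. Infinite variance gives $\theta^2=o(\psi(\theta))$. Consequently, for every sequence $\epsilon_k\to0$,
$$
\theta\,\mathbb E[N\epsilon_N(1\wedge\theta N)]=o(\psi(\theta))\qquad\text{as }\theta\downarrow0.\tag{18}
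$$
Concavity of $1-e^{-y}$ gives, for $y,y'\ge0$,
$$
\max\{y,y'\}\,|e^{-\theta y}-e^{-\theta y'}|\le|y-y'|.\tag{19}
$$
For small $\theta>0$, let $v_n(\theta)$ be the $n$th iterate of $\theta\mapsto\theta-\psi(\theta)$.

**Lemma 6.** *For every finite $S$, as $\theta\downarrow0$,*
$$
\sup_n\Big|\mathbb E_S\big[1-e^{-\theta\varphi(\xi_n)}\big]-\varphi(S)v_n(\theta)\Big|=o(\theta).
$$

*Proof.* Apply (11) conditionally on $\xi_n$, with $H=\varphi$ and $G(y)=e^{-\theta y}$ for $y\ge0$. This gives
$$
\mathbb E_Se^{-\theta\varphi(\xi_{n+1})}-\mathbb E_Se^{-\theta\varphi(\xi_n)}=p\int_0^1\mathbb E_S\sum_{x\in\xi_n}e^{-\theta Y_u}\,\mathfrak e(\theta\Delta_{u,x})\,du.
$$
Subadditivity gives $0\le\Delta_{u,x}\le\varphi_0N$. By (6) and (7), replacing $\Delta_{u,x}$ by $\varphi_0N$ changes the right-hand side by at most
$$
p\theta\,\mathbb E[N\eta_N(1\wedge\theta\varphi_0N)].
$$
By (18), this is $o(\psi(\theta))$, uniformly in $n$.

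Since $N$ is independent of $(\xi_n,Y_u)$, what remains is $\psi(\theta)\int_0^1\mathbb E_S[|\xi_n|e^{-\theta Y_u}]\,du$. By (19),
$$
\big||\xi_n|e^{-\theta Y_u}-\varphi(\xi_n)e^{-\theta\varphi(\xi_n)}\big|\le\big||\xi_n|-\varphi(\xi_n)\big|+|Y_u-\varphi(\xi_n)|.
$$
By (17), (13) and $\rho_n\to0$, the expectation of the right-hand side tends to zero as $n\to\infty$, uniformly in $u$. Another use of (19) gives
$$
\big|e^{-v_1(\theta)y}-e^{-\theta y}-\psi(\theta)ye^{-\theta y}\big|\le y\,\psi(\theta)^2/\theta.
$$
Altogether,
$$
\big|\mathbb E_Se^{-\theta\varphi(\xi_{n+1})}-\mathbb E_Se^{-v_1(\theta)\varphi(\xi_n)}\big|\le\psi(\theta)\big(\epsilon(\theta)+\epsilon_n\big),
$$
where we may take $\epsilon(\theta)\downarrow0$ as $\theta\downarrow0$ and $\epsilon_n\downarrow0$ as $n\to\infty$.

Iterate this bound, noting that $\sum_i\psi(v_i(\theta))\le\theta$. For any $n_0$,
$$
\big|\mathbb E_Se^{-\theta\varphi(\xi_n)}-e^{-v_n(\theta)\varphi(S)}\big|\le\theta\big(\epsilon(\theta)+\epsilon_{n_0}\big)+n_0\epsilon_0\psi(\theta).
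$$
Divide by $\theta$, let $\theta\downarrow0$, and then let $n_0\to\infty$. ∎

Suppose that $\theta\downarrow0$ and $\alpha l\psi(\theta)/\theta\to s\in(0,\infty)$, so that $l\to\infty$. We have $\psi(\theta y)/\psi(\theta)\to y^{1+\alpha}$ uniformly on $[0,1]$. Hence $v_i(\theta)/\theta$ is a convergent Euler scheme for $y'=-y^{1+\alpha}/\alpha$, and $v_l(\theta)/\theta\to(1+s)^{-1/\alpha}$. Lemma 6 and (17) give
$$
\theta^{-1}\,\mathbb E_S\big[1-e^{-\theta|\xi_l|}\big]\to\varphi(S)(1+s)^{-1/\alpha}.\tag{20}
$$
Taking $\theta=\lambda a_n$ and $l=n$, we obtain for $\lambda\ge0$
$$
a_n^{-1}\,\mathbb E_S\big[1-e^{-\lambda a_n|\xi_n|}\big]\to\frac{\varphi(S)\,\lambda}{(1+\lambda^\alpha)^{1/\alpha}}.\tag{21}
$$

*Proof of Theorem 2.* Letting $\lambda\to\infty$ in (21) gives the lower bound.

We next show that $\rho_n=O(a_n)$. Choose $s$ with $2\varphi_0(1+s)^{-1/\alpha}<1/2$, and put $l(\theta)=\lceil s\theta/(\alpha\psi(\theta))\rceil$. If $\theta$ is at most some small $\theta_0$ and $\rho_n\le\theta$, then a union bound and (20) give
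$$
\rho_{n+l(\theta)}\le\mathbb E\big[1\wedge\theta|\xi_{l(\theta)}|\big]\le2\,\mathbb E\big[1-e^{-\theta|\xi_{l(\theta)}|}\big]\le\theta/2.
$$
Since $\rho_n\to0$, we can iterate this from some fixed time. The function $l$ is regularly varying at $0$ with index $-\alpha$, so $\sum_{i\le k}l(2^{-i}\theta_0)\le Cl(2^{-k}\theta_0)$. Hence $\rho_n\le\theta$ whenever $\theta\le\theta_0$ and $n\ge Cl(\theta)$. This gives $\rho_n=O(a_n)$.

Now fix $\epsilon>0$, so that $\rho_{\lceil\epsilon n\rceil}\le C_\epsilon a_n$. For $\lambda>0$, a union bound and concavity give
$$
\mathbb P_S(\zeta>n+\lceil\epsilon n\rceil)\le\mathbb E_S\big[1\wedge C_\epsilon a_n|\xi_n|\big]\le\frac{\mathbb E_S[1-e^{-\lambda a_n|\xi_n|}]}{1-e^{-\lambda/C_\epsilon}}.
$$
Apply (21) and let $\lambda\to\infty$. By regular variation of $a_n$,
$$
\limsup_n\frac{\mathbb P_S(\zeta>n)}{a_n}\le(1+\epsilon)^{1/\alpha}\varphi(S).
$$
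Let $\epsilon\downarrow0$. ∎

## 8. Proof of Theorem 3

By (17), applied to $F$ and to $1$,
$$
\mathbb E_S\big|e^{-a_n\langle F,\xi_n\rangle}-e^{-a_n\tilde\varphi(F)|\xi_n|}\big|=o(a_n).
$$
Both exponentials equal $1$ on $\{\zeta\le n\}$. Apply (21) with $\lambda=\tilde\varphi(F)$, and divide by $\mathbb P_S(\zeta>n)\sim\varphi(S)a_n$. ∎

## 9. Proof of Theorem 4

Call functions $f$ on $\mathbb Z^d$, depending on $n$, *$n$-smooth* if $|f|\le C_0$ and $|f(x)-f(y)|\le C_0n^{-1/z}|x-y|$ for a fixed $C_0$. The estimates below are uniform over such functions.

**Lemma 7.** *Uniformly over $n$-smooth $f$ and $l,l'\ge\sqrt n$, as $n\to\infty$,*
$$
\big\|\tau_{l+l'}*f-\varphi_0^{-1}\tau_l*\tau_{l'}*f\big\|_\infty\le Cn^{-\delta/4},\qquad\mathbb E\big|\mathsf T^l\Phi_f(\xi_{l'})-\varphi_0^{-1}\Phi_{\tau_l*f}(\xi_{l'})\big|\to0.
$$

*Proof.* The function $|x|^{z/2}$ is subadditive and $m$-integrable. Summing over the steps of a line of descent gives
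$$
\sum_x|x|^{z/2}\tau_j(x)\le\sum_{i<j}t_it_{j-1-i}\sum_x|x|^{z/2}m(x)\le Cj.
$$
So $\|\tau_j*f-t_jf\|_\infty\le Cjn^{-1/2}$. Put $h=\lfloor n^{1/4}\rfloor$. With Theorem 1, we get
$$
\|\tau_j*f-\varphi_0f\|_\infty\le C(j+1)^{-\delta},\qquad j\le2h.\tag{22}
$$
For $i\le h$, the function $\mathsf T^i\Phi_f-\Phi_f$ therefore satisfies the hypotheses of Lemma 5 with a bounded $A$. Taking $S$ to be a singleton, we get $\|\tau_{l+i}*f-\tau_l*f\|_\infty\le Ch^{-\delta}$.

Combine this bound with (22) for the $n$-smooth function $\tau_l*f$. It follows that $\Psi=\mathsf T^l\Phi_f-\varphi_0^{-1}\Phi_{\tau_l*f}$ also satisfies the hypotheses of Lemma 5 with a bounded $A$. This gives the first claim. For the second, apply Lemma 5 to $\Psi$ with a fixed horizon in place of $h$, let $n\to\infty$, and then let that horizon grow. ∎

**Lemma 8.** *The law $\tau_n/t_n$, rescaled in space by $n^{-1/z}$, converges weakly to $\mathsf P_1(0,\cdot)$, with some $\sigma\in(0,\infty)$ when $z=2$.*

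*Proof.* Let $\chi_l$ be the characteristic function of $\tau_l/t_l$, and let $e^{-\Lambda}$ be that of $\mathsf P_1(0,\cdot)$. By Lemma 7 and Theorem 1,
$$
|\chi_{l+l'}(k)-\chi_l(k)\chi_{l'}(k)|\le Cn^{-\delta/4}\qquad\text{for }l,l'\ge\sqrt n,\ |k|\le C_0n^{-1/z}.\tag{23}
$$
Put $\beta=\delta/8$ and, for fixed $k\in\mathbb R^d$, put $k_n=kn^{-1/z}$. We will show that
$$
1-\chi_l(k_n)=\frac ln\big(\Lambda(k)+o(1)\big)\qquad\text{when }l\sim n^{1-\beta}.\tag{24}
$$
The lemma then follows on splitting $n$ into $\lfloor n^\beta\rfloor$ nearly equal parts and applying (23) repeatedly.

Let $\varepsilon'=\log_2M$, which is arbitrarily small for large $L$. By symmetry and (4), the second moments $s_j=\sum_x|x|^2\tau_j(x)$ satisfy $s_{i+j}\le M(s_i+s_j)$. Hence
$$
s_j\le Cj^{1+\varepsilon'}s_1.\tag{25}
$$
The same bound holds for the second moments of $\tau_j^0$, uniformly in $K$.

*Case $z=2$.* Choose $\vartheta\in(0,1/2)$ with $(2+2\vartheta)\kappa<\alpha d$, so that $m$ has a finite moment of order $2+2\vartheta$. Take $L$ so large that $\varepsilon'\le\beta\vartheta/4$. For real $x,y$,
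$$
\tfrac12\big(|x+y|^{2+2\vartheta}+|x-y|^{2+2\vartheta}\big)\le|x|^{2+2\vartheta}+|y|^{2+2\vartheta}+C\big(x^2|y|^{2\vartheta}+y^2|x|^{2\vartheta}\big).
$$
With (25), the same doubling argument gives $\sum_x|x|^{2+2\vartheta}\tau_j(x)\le Cj^{(1+\varepsilon')(1+\vartheta)}$. Writing $\sigma_j^2=s_j/(dt_j)$, we obtain
$$
\chi_j(k)=1-\tfrac12\sigma_j^2|k|^2+O\big((j^{1+\varepsilon'}|k|^2)^{1+\vartheta}\big).\tag{26}
$$
Insert (26) into (23), with $l,l'\in[n,2n]$ and $|k|^2=n^{-1-\beta}$. Since $(\beta-\varepsilon')(1+\vartheta)\ge\beta+\beta\vartheta/2$, this gives
$$
|\sigma_{l+l'}^2-\sigma_l^2-\sigma_{l'}^2|\le Cn^{1-\beta\vartheta/2}.
$$
De Bruijn and Erdős [5] showed that if a non-negative sequence $(y_n)$ satisfies $y_{l+l'}\le y_l+y_{l'}+C(l+l')^{1-\epsilon}$ for $l\le l'\le2l$, with $\epsilon\in(0,1)$, then $y_n/n$ has a finite limit. So $\sigma_n^2/n\to\sigma^2<\infty$. Repeated doubling improves this to $\sigma_n^2=\sigma^2n+O(n^{1-\beta\vartheta/2})$.

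To see that $\sigma>0$, choose $\gamma_1<d/2$ with $2\gamma_1/d>1-\beta\vartheta/2$. For large $L$, Case 1 of Lemma 3 gives $\|\tau_n\|_\infty\le Cn^{-\gamma_1}$. Then $\liminf_nn^{-2\gamma_1/d}\sigma_n^2>0$, which rules out $\sigma=0$. Now (24) follows from (26).

*Case $z<2$.* Take $L$ so large that $\varepsilon'<\frac\beta4(\frac2z-1)$. Put $K=n^{(1-\beta/4)/\alpha}$, so that $l\lambda_K=O(n^{-3\beta/4})$. By (10), $\|\tau_j^u-\tau_j^0\|_1\le Cl\lambda_K$ for $j\le l$. Integrating (10) in $u$ therefore gives
$$
\Big\|\tau_l-\tau_l^0-\sum_{j<l}\tau_j^0*m^>*\tau_{l-1-j}^0\Big\|_1\le C(l\lambda_K)^2+CK^{-\delta}=o(n^{-\beta}).
$$
Let hats denote Fourier transforms. By (25), for $j\le l$,
$$
0\le t_j^0-\hat\tau_j^0(k_n)\le C|k_n|^2\,l^{1+\varepsilon'}K^{2\kappa/d-\alpha}=o(n^{-\beta}).
$$
Also $t_j^0=t_j+o(1)$ uniformly in $j\le l$, and $t_j\to\varphi_0$. Hence
$$
t_l-\hat\tau_l(k_n)=(1+o(1))\,l\varphi_0^2\,p\,\mathbb E\big[N(1-\hat D_N(k_n));N>K\big]+o(n^{-\beta}).
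$$

By (H3) and the definition of $a_n$, the measures
$$
\Pi_n=\frac{pn}{a_n}\,\mathbb P(a_n\varphi_0N\in\cdot)
$$
converge vaguely to $\Pi$ on $(0,\infty)$ and satisfy $\Pi_n((w,\infty))\le Cw^{-1-\alpha}$. With $w=a_n\varphi_0N$, we have $1-\hat D_N(k_n)\le C(1\wedge w^{2\kappa/d})$, where $2\kappa/d>\alpha$. Since $a_nK\to0$, it follows that
$$
n\varphi_0\,p\,\mathbb E[N(1-\hat D_N(k_n));N>K]\to\Lambda(k).
$$
Dividing by $t_l$ gives (24). ∎

*Proof of Theorem 4.* Fix $0\le s<s'$ and a bounded Lipschitz $f\ge0$. Put $n_1=\lfloor ns\rfloor$ and $n_2=\lfloor ns'\rfloor$. For $j\le n_2$, define the $n$-smooth functions
$$
f_j(x)=\mathsf V_{(n_2-j)/n}[f](x/n^{1/z}),\qquad g_j(x)=\mathsf J\big[\mathsf V_{(n_2-j)/n}[f]\big](x/n^{1/z}),
$$
and set
$$
H_j=\mathsf T^{n_2-j}\Phi_{f_{n_2}}-\frac1n\sum_{i=j}^{n_2-1}\mathsf T^{i-j}\Phi_{g_i},\qquad Z_j=\Phi_{f_j}(\xi_j).
$$
Then $\mathsf TH_{j+1}=H_j+\Phi_{g_j}/n$. The functions $H_j$ are uniformly regular and satisfy (6) up to a constant factor. By Lemmas 7 and 8, the scaling property of $\mathsf P$, and (3),
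$$
\sup_x|H_j(\{x\})-\varphi_0f_j(x)|\to0,\qquad\mathbb E|H_j(\xi_j)-Z_j|\to0.\tag{27}
$$
The first limit is uniform in $j\le n_2-\sqrt n$. The second is uniform in $\sqrt n\le j\le n_2-\sqrt n$, a range which we call the *bulk*. The terms of $H_j$ with $i-j<\sqrt n$ contribute only $O(n^{-1/2})$.

We also need the following fact, uniformly in the bulk:
$$
\mathbb E|W|\to0\quad\Longrightarrow\quad\mathbb E\big[|\xi_j|(1\wedge a_n|W|)\big]\to0.\tag{28}
$$
By (17), we may replace $|\xi_j|$ by $\varphi(\xi_j)$. With $\theta=\lambda a_n$, Lemma 6 gives $\mathbb E[\mathfrak e(\theta\varphi(\xi_j))]\le\varphi_0j\psi(\theta)+o(\theta)$. So the event $\{\theta\varphi(\xi_j)>1\}$ contributes at most $C\lambda^\alpha+o(1)$. Its complement contributes at most $\mathbb E|W|/\lambda$. Letting $n\to\infty$ and then $\lambda\downarrow0$ proves (28).

Let $G\in C_b^3(\mathbb R)$ satisfy $G(y)=e^{-y}$ for $y\ge0$, and put $R(y,w)=G(y+w)-G(y)-G'(y)w$. Then
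$$
|\partial_wR|\le C(1\wedge|w|),\qquad|R|+|\partial_yR|\le C|w|(1\wedge|w|).
$$
By (11),
$$
\mathbb E[G(a_nH_{j+1}(\xi_{j+1}))\mid\xi_j]-G(a_n\mathsf TH_{j+1}(\xi_j))=p\sum_{x\in\xi_j}\int_0^1\mathbb E[R(a_nY_u,a_n\Delta_{u,x})\mid\xi_j]\,du.\tag{29}
$$
For $j$ and $j+1$ in the bulk we make two replacements, each with $L^1$ error $o(a_n/n)$.

First replace $\Delta_{u,x}$ by $\varphi_0N(D_N*f_j)(x)$. By (6), (7), (27) and the conditional independence of the $U_i$, the error is at most
$$
Ca_n\,\mathbb E\big[N(\eta_N+N^{-1/2}+o(1))(1\wedge a_nN)\big].
$$
This is $o(a_n/n)$ by (18). Then replace $Y_u$ by $Z_j$. The error is at most $C\psi(a_n)\sup_u\mathbb E[|\xi_j|(1\wedge a_n|Y_u-Z_j|)]$, which is $o(a_n/n)$ by (13), (27) and (28).

The right-hand side of (29) has now become
$$
e^{-a_nZ_j}\sum_{x\in\xi_j}p\,\mathbb E\big[\mathfrak e\big(a_n\varphi_0N(D_N*f_j)(x)\big)\big]=\frac{a_n}n\,e^{-a_nZ_j}\sum_{x\in\xi_j}\big(g_j(x)+o(1)\big).
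$$
Here the $o(1)$ is uniform. This follows from the convergence and tail bound for $\Pi_n$, which hold for both values of $z$, and from the equicontinuity of $\mathsf V_\cdot[f]$.

On the other hand, the mean value theorem, (27) and (28) give
$$
G(a_n\mathsf TH_{j+1}(\xi_j))-G(a_nH_j(\xi_j))=-\frac{a_n}n\,e^{-a_nZ_j}\Phi_{g_j}(\xi_j)+o(a_n/n)\qquad\text{in }L^1.
$$
The two main terms cancel. For each of the $O(\sqrt n)$ remaining values of $j$, both differences are $O(a_n/n)$ in $L^1$. Summing over $j$ gives
$$
\mathbb E\Big|\mathbb E\big[e^{-X_{s'}^n(f)}\mid\xi_{n_1}\big]-G(a_nH_{n_1}(\xi_{n_1}))\Big|=o(a_n).
$$
If $s>0$, then by (27) we may replace $G(a_nH_{n_1}(\xi_{n_1}))$ by $\exp(-X_s^n(\mathsf V_{s'-s}[f]))$. If $s=0$, this term equals $1-a_n\varphi_0\mathsf V_{s'}[f](0)+o(a_n)$. Apply these estimates successively at the times $s_k,\dots,s_1$, using the Markov property, and divide by $\rho_n\sim\varphi_0a_n$. ∎

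## 10. Proof of Theorem 5

We show that a crowded litter of size $k$ contributes far less than $k$ to the harmonic function. Since $\kappa<\kappa_c$, we can choose a new $\delta\in(0,z/8)$ and $\alpha'\in(\alpha,1)$ such that
$$
(1+\alpha')\,\frac\kappa d\,(d-z+8\delta)<1+\alpha.\tag{30}
$$
Assume (2), with $\varepsilon$ to be chosen in terms of $\delta$. The Cesàro construction in Section 6 uses only (2). It gives a translation invariant, increasing, subadditive $\varphi$ with $\mathsf T\varphi=\varphi$ and $1\le\varphi_0\le M$.

*Step 1: the density from a full initial state.* Let $\pi_n=\mathbb P(0\in\xi_n^{\mathbb Z^d})$, which is decreasing in $n$. We claim that
$$
\pi_n\le C(n+1)^{-1+\delta}.\tag{31}
$$
Let $\xi_n^*$ be the set of $x$ such that $(x,-n)$ is an ancestor of $(0,0)$. This is a Markov chain with $\mathbb E|\xi_n^*|=t_n$ and $\mathbb P(\xi_n^*\ne\emptyset)=\pi_n$. From a state $S$ it dies in one step with probability at least $e^{-p\mu|S|}$. As in Lemma 4, $\pi_n\to0$.

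The function $F_n(\theta)=\mathbb E[1-(1-\theta)^{|\xi_n^*|}]$ is the density at time $n$ when the initial state is Bernoulli($\theta$). By the Harris–FKG inequality [18, Chapter 20], the events that given sites are vacant at time $n$ are positively correlated. Hence $F_{n+l}\le F_l\circ F_n$. Jensen's inequality, applied conditionally on $\xi_n^*\ne\emptyset$, gives
$$
F_n(\pi_ny)\le\pi_n\big(1-e^{-My/(1-\pi_n)}\big),\qquad y\in[0,1].
$$
So for large $n$ we have $\pi_{jn}\le y_j\pi_n$, where $y_1=1$ and $y_{i+1}=1-e^{-(1+2\varepsilon)y_i}$.

When $\varepsilon=0$ we have $1/y_{i+1}\ge1/y_i+1/2$, and so $y_j\le2/j$. Choose $j$ with $2/j<j^{-1+\delta}$, and then $\varepsilon$ so small that $y_j\le j^{-1+\delta}$. Iteration gives (31).

*Step 2: displacement without large litters.* For large $R$, put
$$
\lambda=R^{-1+\delta},\qquad K=\lambda^{-d/\kappa},\qquad n=\lfloor R^{z-6\delta}\rfloor,\qquad E_j=\sum_x\tau_j^0(x)\big(\cosh(\lambda x_1)-1\big).
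$$
Litters of size at most $K$ have radius $O(1/\lambda)$. So (H3) gives
$$
E_1\le C\lambda^2\,\mathbb E[N^{1+2\kappa/d};N\le K]\le CR^{-z+3\delta},\qquad\lambda_K\le CR^{-z+2\delta}.
$$
Symmetry and (4) give $E_{i+j}\le M(E_i+E_j)+E_iE_j$. Decrease $\varepsilon$ so that $1+2\varepsilon\le2^\delta$. Doubling the time then multiplies the running maximum of $E_j$ by at most $2^{1+\delta}$, as long as that maximum is at most $2\varepsilon$. Since $n^{1+\delta}E_1=O(R^{-\delta})$, we get $E_j\le1$ for all $j\le n$ when $R$ is large. Therefore
$$
\sum_{\|x\|_\infty>R}\tau_j^0(x)\le\frac d{\cosh(R^\delta)-1}\le R^{-2},\qquad j\le n.\tag{32}
$$

*Step 3: the value of $\varphi$ on a cube.* Let $B_R=\{-R,\dots,R\}^d$. Let $b_j$ be the mean population at time $j$ when the process starts from $B_R$ and large litters are removed. Using (31) inside $B_{2R}$ and (32) outside it, we get $b_j\le CR^d(j+1)^{-1+\delta}$ for $j\le n$.

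For $l\ge n$, decompose a line of descent at its first large litter before time $n$, if it has one. This gives
$$
\mathbb E_{B_R}|\xi_l|\le M\Big(b_n+\lambda_K\sum_{j<n}b_j\Big)\le CR^{d-z+8\delta}.
$$
Hence $\varphi(B_R)\le CR^{d-z+8\delta}$. By (H3) and (30), $\mathbb E[\varphi(Q_N)^{1+\alpha'}]<\infty$.

*Step 4: conclusion.* For $H=\varphi$, monotonicity and subadditivity give $0\le\Delta_{u,x}\le\varphi(Q_N)$. Applying (12) with $y_0=0$ in each generation, and using (2), we obtain $\mathbb E[\varphi(\xi_n)^{1+\alpha'}]\le Cn$ for $n\ge1$. By Hölder's inequality,
$$
1\le\varphi_0=\mathbb E[\varphi(\xi_n)]\le(Cn)^{1/(1+\alpha')}\rho_n^{\alpha'/(1+\alpha')}.
$$
Thus $\rho_n\ge(Cn)^{-1/\alpha'}$. ∎
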